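# Finding sparse induced subgraphs on graphs that exclude a wheel as an induced minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *wheel* $W_t$ is a cycle on $t$ vertices together with a vertex adjacent to all of them. Chudnovsky, Gollin, Krnc, and Milanič proved that graphs excluding a wheel as an induced minor have balanced separators dominated by few vertices, which yields an approximation scheme for Maximum-Weight Independent Set. Such separators are now known to be insufficient for exact algorithms, and the exact complexity on these graphs remained open.

We give an exact algorithm running in time $n^{O(\log^2 n)}$ for every fixed wheel. More generally, it finds a maximum-weight induced subgraph that has bounded treewidth and satisfies a fixed $\mathsf{CMSO}_2$-sentence. The same bound holds when we exclude any planar graph together with the join of a clique and a path. In particular, it holds when we exclude any planar graph with two universal vertices.

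## 1 Introduction

Excluding a planar minor bounds treewidth, and so makes many hard problems easy. Much recent work looks for a counterpart of this fact for *induced minors*, which are obtained by deleting vertices and contracting edges. Dallard, Milanič, and Štorgel [13] asked whether Maximum-Weight Independent Set (MWIS) is polynomial-time solvable on $H$-induced-minor-free graphs for every planar $H$. Gartland and Lokshtanov [15] conjectured this for the following more general problem, where an integer $w$ and a $\mathsf{CMSO}_2$-sentence $\Phi$ are fixed.

> **Maximum-Weight Induced Subgraph of Bounded Treewidth**
>
> *Input:* A graph $G$ with real vertex weights.
>
> *Task:* Among the sets $X\subseteq V(G)$ for which $G[X]$ has treewidth at most $w$ and satisfies $\Phi$, find one of maximum weight, or report that there is none.

The case $w=0$ includes MWIS, and the case $w=1$ includes the complement of Feedback Vertex Set.

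Bonnet and Chang [5] refuted the conjecture by showing that MWIS is NP-hard when $H$ is the $5\times5$ grid. Czyżewska, Masařík, Pilipczuk, and Rzążewski [12] extended the hardness to several trees on 16 vertices. On the other hand, a quasi-polynomial-time approximation scheme exists for every $H$ [6]. What remains is to determine which $H$ admit efficient *exact* algorithms.

Few such $H$ are known. Quasi-polynomial algorithms for MWIS exist for paths and cycles [16], for subdivided claws [17], and for unions of triangles with one $C_4$ [7]. Polynomial algorithms exist for $W_4$, $K_5^-$, and $K_{2,t}$ [13], and, in the unweighted case, for friendship graphs [7].

Wheels are a natural next case, since cycles, fans, and friendship graphs are all induced minors of wheels. Chudnovsky, Gollin, Krnc, and Milanič [8] showed that excluding a wheel gives balanced separators dominated by a bounded number of vertices. This implies an approximation scheme and a subexponential algorithm for MWIS. However, there are classes with such separators on which MWIS is NP-hard [12]. To our knowledge, NP-hardness had not been ruled out for large wheels.

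### 1.1 Our contribution

We write $K_r\vee P_t$ for the graph obtained by making a clique on $r$ vertices complete to a path on $t$ vertices.

**Theorem 1.1.** *Fix integers $r\ge1$ and $t\ge4$ and a planar graph $H$. Let $\mathcal G$ be one of the following classes:*

- *(a) the graphs that exclude $W_t$ as an induced minor;*
- *(b) the graphs that exclude both $K_r\vee P_t$ and $H$ as induced minors.*

*For every fixed $w$ and $\Phi$, Maximum-Weight Induced Subgraph of Bounded Treewidth can be solved in time $n^{O(\log^2n)}$ on $n$-vertex graphs in $\mathcal G$.*

Thus none of these problems is NP-hard on $\mathcal G$, unless all of NP can be solved in quasi-polynomial time. We do not obtain polynomial time. Both classes contain all $P_{t-1}$-free graphs, for which no polynomial algorithm for MWIS has been published when $t$ is large.

Since $K_5^-=K_2\vee P_3$, the theorem places each of the two isolated cases $W_4$ and $K_5^-$ of [13] in an infinite family of 3-connected planar graphs. Part (b) also gives a dichotomy.

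**Corollary 1.2.** *The conclusion of Theorem 1.1 holds for $H$-induced-minor-free graphs whenever $H$ is planar and has two universal vertices. Moreover, let $\mathcal C$ be an induced-minor-closed class that does not contain all graphs $K_r\vee P_t$. Then the conclusion holds for $\mathcal C$ if $\mathcal C$ misses some planar graph, and MWIS is NP-hard on $\mathcal C$ otherwise.*

**Organization of the paper.** Section 2 outlines the proof, and Section 3 contains definitions and known results. Sections 4, 5, and 6 give the three parts of the proof, which Section 7 combines. Section 8 lists open problems.

## 2 Overview

Our approach has some resemblance to the one that Bodlaender, Fomin, and Korhonen [3] developed for graphs of bounded induced matching treewidth. They use two decompositions. The outer one decomposes the input and has large bags. The inner one decomposes only the solution, is narrow, and is used to evaluate $\Phi$. Vertices that *dangle* from a bounded set are not tracked individually: one tracks the set they dangle from, and summarizes them by a finite-state argument.

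In our setting, whole subgraphs dangle from bounded sets. The proof has three parts.

**A central bag.** We find a set $B$ such that every component of $G-B$ is small and dangles from boundedly many vertices, and every hole has boundedly many vertices in $B$. Contracting the dangling parts therefore leaves a graph without long holes.

**A branching game.** The outer decomposition is produced by branching, which we describe as a game. We show that $O(\log n)$ rounds split a graph without long holes in a balanced way. We then transfer this strategy to $G$. It never branches inside a dangling part, and uses the neighbors of that part instead.

The game is the neighbor-depth of Bergougnoux, Korhonen, and Razgon [2], extended with the degeneracy quotas of Gartland, Lokshtanov, Pilipczuk, Pilipczuk, and Rzążewski [16]. The tripods of Section 5 also come from [16], and the potential function comes from [20].

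**Dynamic programming.** A branch commits only $O(\log^2 n)$ vertices to the solution. We summarize a partial solution by an inner tree decomposition around these vertices. This leaves quasi-polynomially many summaries.

## 3 Preliminaries

### 3.1 Basic definitions

Logarithms are binary. We often identify an induced subgraph with its vertex set. Two sets *touch* if they intersect or are joined by an edge. The *neighbors* of a set $D$ are the vertices of $N(D)=N[D]\setminus D$. A *hole* is an induced cycle with at least four vertices.

A *separation* of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. A set $B$ is *$k$-unbreakable* if every separation $(X,Y)$ of order at most $k$ satisfies $\min(|X\cap B|,|Y\cap B|)\le k$.

### 3.2 $\mathsf{CMSO}_2$

Having treewidth at most $w$ is expressible in $\mathsf{CMSO}_2$ [18], so we assume that $\Phi$ implies it. We use the standard finite-state property of this logic [9, 10].

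**Lemma 3.1.** *For fixed $\Phi$ and $p$, the graphs with an ordered boundary of at most $p$ vertices fall into finitely many types with the following property. Replacing a subgraph that meets the rest of a graph only in its boundary by a graph of the same type does not change whether $\Phi$ holds. On graphs of bounded treewidth, the type and the truth of $\Phi$ can be computed in polynomial time.*

### 3.3 Two results on minors

These are needed only for class (b).

**Lemma 3.2** (a consequence of [14]). *For every planar graph $H$ and integer $R$ there is $\tau$ such that every graph of treewidth greater than $\tau$ contains $K_R$ as a minor or $H$ as an induced minor.*

**Lemma 3.3** ([21, Section 5]). *Let $Z\subseteq V(G)$ have even size $z$, and let $\mathcal M$ be the set of branch sets of a clique minor with $|\mathcal M|\ge 3z/2$. Suppose that no separation $(X,Y)$ of order less than $z$ has $Z\subseteq X$ and a member of $\mathcal M$ inside $Y\setminus X$. Then, for every partition of $Z$ into nonempty sets $Z_1,\dots,Z_r$, there are disjoint connected sets $T_1,\dots,T_r$ with $Z_i\subseteq T_i$.*

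### 3.4 The game

Fix an integer $d$. A *position* $(G,c)$ is a graph in which each vertex $v$ has $c(v)\in\{1,\dots,d\}$ *lives*. The position $(G,c)*v$ is obtained by deleting $v$, taking one life from each neighbor of $v$, and deleting the vertices that have no lives left.

In each round, Opponent *presents* a nonempty connected induced subgraph $G'$ of the current graph. Player then *picks* a vertex $v$ of $G'$, and the position becomes $(G',c)*v$. The game ends when the graph is empty.

The *depth* of a position is the least number of rounds in which Player can force the end. Thus a nonempty position has depth at most $h$ exactly when every nonempty connected induced subgraph $G'$ contains a vertex $v$ such that $(G',c)*v$ has depth at most $h-1$. In particular, deleting vertices does not increase the depth.

## 4 The central bag

In this section we prove the following lemma.

**Lemma 4.1.** *For each class $\mathcal G$ of Theorem 1.1 there are constants $k$ and $q$ such that every $G\in\mathcal G$ has a set $B\subseteq V(G)$ with these properties:*

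1. *every component of $G-B$ has at most $|V(G)|/2$ vertices and at most $k$ neighbors;*
2. *every hole of $G$ has fewer than $q$ vertices in $B$.*

We call the components of $G-B$ the *dangling parts*. We write $\widehat G$ for the graph obtained by contracting each of them to a vertex.

### 4.1 An unbreakable set

Unbreakable bags were introduced in [11]. We need only one such bag, and obtain it by the exchange argument for lean tree decompositions [1].

**Lemma 4.2.** *For every graph $G$ and integer $k$, some $k$-unbreakable set $B$ satisfies property 1.*

*Proof.* The set $V(G)$ satisfies property 1. Let $B$ be a smallest set that does. Suppose that a separation $(X_0,Y_0)$ of order at most $k$ has more than $k$ vertices of $B$ on each side.

Choose a separation $(X,Y)$ of minimum order with $X_0\cap B\subseteq X$ and $Y_0\cap B\subseteq Y$, and put $S=X\cap Y$. By Menger's theorem there are $|S|$ disjoint paths from $X_0\cap B$ to $Y_0\cap B$. Each of them meets $S$ exactly once. By symmetry, assume $|X\setminus Y|\le|V(G)|/2$.

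Put $B'=(B\cap Y)\cup S$. Since $|B\cap X|>k\ge|S|$, we have $|B'|<|B|$. We show that $B'$ satisfies property 1, which is a contradiction.

A component of $G-B'$ inside $X\setminus Y$ is small enough, and its neighbors lie in $S$. Every other component lies in $Y\setminus X$ and inside a component $E$ of $G-B$. It is therefore small enough, and its neighbors lie in $(N(E)\cap Y)\cup(S\cap E)$. For $s\in S\cap E$, follow the path through $s$ towards $X_0\cap B$. It leaves $E$ at a vertex of $N(E)\setminus Y$, and these vertices are distinct for distinct $s$. So the component has at most $|N(E)|\le k$ neighbors. ∎

### 4.2 Excluding a wheel

Suppose that $G$ excludes $W_t$ as an induced minor. Our starting point, which also underlies [8], is this observation:

$$\text{for every hole } C,\text{ each component of } G-C \text{ has fewer than } t \text{ neighbors.}\tag{1}$$

Indeed, otherwise we contract the component to a vertex, and contract $C$ to $t$ arcs that each contain a neighbor of it.

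**Lemma 4.3.** *Let $k=2t$, and let $B$ be $k$-unbreakable in $G$. Then every hole has fewer than $4t^2$ vertices in $B$.*

*Proof.* Suppose that a hole $C$ has at least $4t^2$ vertices in $B$. Call a set *large* if it has more than $k$ vertices in $B$. A *piece* is a component of $G-C$ with at least two neighbors.

By (1), the neighbors of a piece $E$ divide $C$ into fewer than $t$ arcs. Since $4t^2>t(k+1)$, one of these arcs has a large interior. Fix such an arc $J$, with ends $u$ and $v$. The other $u$–$v$ arc of $C$ is the *span* of $E$. It contains all neighbors of $E$.

**Claim.** *If a span $\Sigma$ has an interior vertex, then there is a set $D$ with $|N(D)|<t$, $\Sigma\subseteq N[D]$, and $D\cap C\subseteq\Sigma$. Moreover, no span is large.*

If $\Sigma$ has an interior vertex, then $u$ and $v$ are nonadjacent. So $J$ and a shortest $u$–$v$ path with interior in $E$ form a hole $C'$. Let $D$ be the component of $G-C'$ that contains the interior of $\Sigma$. By (1), it has the stated properties. The separation $(N[D],V(G)\setminus D)$ has order less than $t$, and its second side contains the large set $J$. Hence $N[D]$ is not large, and neither is $\Sigma$. A span without interior has only two vertices. This proves the claim.

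Since $4t^2\ge6k+4$, we can choose $p_1,p_2\in C$ such that the interiors of both arcs between them have more than $3k$ vertices in $B$. For $i=1,2$ we define $\Sigma_i$, $D_i$, and $S_i$ as follows.

- If $p_i$ is an interior vertex of some span, let $\Sigma_i$ be an inclusion-maximal such span. Let $D_i$ be the set given by the claim, and let $S_i=N(D_i)$.
- Otherwise, let $\Sigma_i=S_i=\{p_i\}$ and $D_i=\emptyset$.

In both cases, no span contains $\Sigma_i$ in its interior. As $\Sigma_1$ and $\Sigma_2$ are not large, they are disjoint, and deleting them from $C$ leaves two large arcs $A_1$ and $A_2$.

Suppose that some path from $A_1$ to $A_2$ avoids $S_1\cup S_2$. It starts outside $D_1\cup D_2$, so it avoids these sets too, and hence avoids $\Sigma_1\cup\Sigma_2$. It therefore contains vertices $a_1\in A_1$ and $a_2\in A_2$ with no vertex of $C$ between them. They are nonadjacent, so they are neighbors of a common piece. The span of this piece contains $a_1$ and $a_2$, so it contains $\Sigma_1$ or $\Sigma_2$ in its interior. This is impossible.

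Thus $S_1\cup S_2$, which has at most $k$ vertices, separates two large sets. This contradicts unbreakability. ∎

Lemmas 4.2 and 4.3 prove Lemma 4.1 for class (a).

### 4.3 Excluding a clique joined to a path

Put $z=r(t+r)$ and $k=2z$. By increasing $t$, we may assume that $z$ is even. Let $G$ belong to class (b), and let $B$ be given by Lemma 4.2.

**Lemma 4.4.** *If $\widehat G$ has a $K_{5k}$ minor, then every hole of $G$ has at most $k+1$ vertices in $B$.*

*Proof.* Otherwise $G$ has an induced path $P$ with both ends in $B$ and exactly $k+1$ vertices in $B$. This path meets at most $k$ dangling parts.

Lift the clique minor to $G$, so that each branch set is a union of vertices of $B$ and whole dangling parts. Every branch set meets $B$, because a dangling part has at most $k$ neighbors. Let $\mathcal M$ consist of the branch sets that avoid $P$. Then $|\mathcal M|\ge3k-1$.

Put $G'=G-P$. Call a separation $(X,Y)$ of $G'$ *good* if $Y\setminus X$ contains a member of $\mathcal M$. In that case $Y\setminus X$ contains every member that avoids $X\cap Y$, since the members are pairwise adjacent. Call $Z\subseteq V(G')$ *free* if no good separation of order less than $|Z|$ has $Z\subseteq X$.

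Choose a matching $p_1x_1,\dots,p_jx_j$ with $p_i\in P$ and $x_i\in G'$ such that $Z=\{x_1,\dots,x_j\}$ is free, with $j\le z$ as large as possible.

**Claim.** $j=z$.

Suppose that $j<z$. Choose a good separation $(X,Y)$ of order at most $j$ with $Z\subseteq X$ and $X$ maximal. One exists, since $(Z,V(G'))$ is a candidate.

Suppose that a vertex of $P\setminus\{p_1,\dots,p_j\}$ has a neighbor $x\in V(G')\setminus X$. Then $Z\cup\{x\}$ is not free, so some good separation $(X',Y')$ of order at most $j$ has $Z\cup\{x\}\subseteq X'$. The separation $(X\cap X',Y\cup Y')$ is good and its first side contains $Z$, so its order is at least $j$. By submodularity, $(X\cup X',Y\cap Y')$ has order at most $j$. It is good, because some member of $\mathcal M$ avoids both $X\cap Y$ and $X'\cap Y'$. This contradicts the maximality of $X$.

Hence $(X\cup P,\;Y\cup\{p_1,\dots,p_j\})$ is a separation of $G$ of order at most $2j<k$. Its first side contains $k+1$ vertices of $B$. Its second side contains at least $|\mathcal M|-j>k$ branch sets, each of which meets $B$. This contradicts unbreakability and proves the claim.

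Cut $P$ into $t+r$ consecutive segments, each containing $r$ of the vertices $p_i$. Partition $Z$ into $Z_1,\dots,Z_r$ so that each $Z_a$ contains a partner of a vertex from every segment. Lemma 3.3, applied in $G'$, gives disjoint connected sets $T_a\supseteq Z_a$. Each $T_a$ has a neighbor in every segment.

For $a\le r$, add the $a$-th segment to $T_a$. The resulting sets are connected and pairwise adjacent. Together with the last $t$ segments they form $K_r\vee P_t$ as an induced minor, a contradiction. ∎

*Proof of Lemma 4.1 for class (b).* If $\widehat G$ has a $K_{5k}$ minor, we are done by Lemma 4.4. Otherwise, since $\widehat G$ is an induced minor of $G$, Lemma 3.2 bounds its treewidth by a constant $\tau$.

Weight each vertex of $\widehat G$ by the number of vertices it represents. Some set $S$ of at most $\tau+1$ vertices leaves only components of weight at most $|V(G)|/2$. Obtain $B^*\subseteq V(G)$ from $S$ by replacing each dangling part in $S$ with its neighbors. Then $|B^*|\le k(\tau+1)$.

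Every component of $G-B^*$ is a dangling part from $S$, or lies in the preimage of a component of $\widehat G-S$. So $B^*$ has both properties, with constants determined by $k(\tau+1)$. ∎

## 5 Winning the game

The goal of this section is the following bound.

**Lemma 5.1.** *Fix $d$ and a class $\mathcal G$ of Theorem 1.1. Every position on an $n$-vertex graph in $\mathcal G$ has depth $O(\log^2n)$.*

### 5.1 Signatures

We measure progress by counting small vertex sets. A *signature system* consists of a probability distribution on a finite set of indices and, for each index $i$ and induced subgraph $G'$, a family $\mathcal A_i(G')$ of nonempty subsets of $V(G')$. Each subset has at most $p$ vertices. We require that $\mathcal A_i(G'')\subseteq\mathcal A_i(G')$ whenever $G''$ is an induced subgraph of $G'$.

Give a signature $A$ the weight $2^{c(A)}$, where $c(A)=\sum_{v\in A}c(v)$. To draw a *random signature* of a position, draw an index $i$, and then draw a member of $\mathcal A_i(G')$ with probability proportional to its weight. Nothing is drawn if the family is empty. A vertex is *$\varepsilon$-heavy* if it touches the random signature with probability at least $\varepsilon$.

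**Lemma 5.2.** *In any play, Player picks a vertex that is $\varepsilon$-heavy in the presented position at most $2p(d+\log n)/\varepsilon$ times.*

*Proof.* Let $\varphi_i$ be the logarithm of the total weight of $\mathcal A_i$, or $0$ if this family is empty. Then $\varphi_i$ never increases, is at most $p(d+\log n)$, and is at least $1$ while the family is nonempty.

When $v$ is picked, each signature touching $v$ disappears or loses at least half its weight. If these signatures carry a fraction $\alpha$ of the weight of $\mathcal A_i$, then $\varphi_i$ drops by at least $\alpha/2$. So picking an $\varepsilon$-heavy vertex lowers the expectation of $\varphi_i$ by at least $\varepsilon/2$. ∎

### 5.2 Graphs without long holes

Throughout this subsection, $\ell\ge4$ is fixed and the graphs have no hole with $\ell$ or more vertices. A *window* is a set of $\ell$ consecutive vertices of an induced path.

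**Lemma 5.3.** *If a connected set $Z$ touches an induced path on both sides of a window, then $Z$ touches the window.*

*Proof.* Otherwise the window lies in a maximal run of vertices not touched by $Z$. The vertices $u$ and $v$ just before and after this run are touched by $Z$. The run and a shortest $u$–$v$ path with interior in $Z$ form a hole with more than $\ell$ vertices. ∎

The next lemma is the known Gyárfás path argument for these graphs; see [16].

**Lemma 5.4.** *Let $F$ be connected, with a nonnegative measure $\mu$ on its vertices. There is a connected set $Z$ of at most $\ell+1$ vertices such that every component of $F-N[Z]$ has measure at most $\mu(F)/2$.*

*Proof.* Assume $\mu(F)>0$, and call a set *big* if its measure exceeds $\mu(F)/2$. Choose a longest induced path $y_1\dots y_m$ such that $F-N[\{y_1,\dots,y_{m-1}\}]$ has a big component $D$ touching $y_m$. A single vertex is such a path.

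Suppose that $F-N[\{y_1,\dots,y_m\}]$ has a big component $D'$. Then $D'\subsetneq D$, so some $u\in D\setminus D'$ has a neighbor in $D'$. This vertex is adjacent to $y_m$ and extends the path, a contradiction. In particular, we are done if $m\le\ell+1$.

Otherwise let $Z=\{y_{m-\ell},\dots,y_m\}$. A big component $D'$ of $F-N[Z]$ would meet $D$ and touch some $y_i$ with $i<m-\ell$. Then $D\cup D'$ would contradict Lemma 5.3 for the window $y_{m-\ell},\dots,y_{m-1}$. ∎

We next show that a graph either falls into light pieces around a few vertices, or has two substantial parts that are far apart.

**Lemma 5.5.** *Let $F$ be connected, with a probability measure $\mu$ on its vertices. There is a connected set $Z$ for which one of the following holds.*

- *(i) $|Z|\le40\ell$, and every component of $F-N[Z]$ has measure at most $1/6$.*
- *(ii) Some component $D$ of $F-N[Z]$ with $\mu(D)\le1/2$ contains a connected set $A$ with $\mu(A)\ge1/12$ and $\operatorname{dist}(Z,A)\ge\ell+3$.*

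*Proof.* Start with the set $Z$ of Lemma 5.4. While $F-N[Z]$ has a component $D$ with $\mu(D)>1/6$, apply Lemma 5.4 to $F[D]$ and obtain a set $Z'\subseteq D$. If $\operatorname{dist}(Z,Z')\le2\ell+5$, add $Z'$ and a shortest $Z$–$Z'$ path to $Z$, and repeat.

The processed components have measure in $(1/6,1/2]$. Any two are disjoint, or the later has at most half the measure of the earlier. So at most two have measure above $1/3$, and there are at most five others. Each step adds at most $3\ell+5$ vertices. Hence, if the process finishes, (i) holds.

Otherwise, at some step a shortest $Z$–$Z'$ path $y_0\dots y_m$ has $m\ge2\ell+6$. Let $W=\{y_{\ell+4},\dots,y_{2\ell+3}\}$. The set $N[W]$ is connected, lies in $D$, and avoids $N[Z']$. So it lies in one component $D_0$ of $F[D]-N[Z']$.

Put $A=D\setminus D_0$. This set contains $Z'$, is connected, and has measure at least $\mu(D)/2\ge1/12$. Suppose that a path $Q$ with at most $\ell+2$ edges joins $Z$ to $A$. Then $Z\cup Q\cup A$ is connected, contains $y_0$ and $y_m$, and does not touch $W$. This contradicts Lemma 5.3, so (ii) holds. ∎

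We use a different signature system for each outcome, and begin with (ii).

**Lemma 5.6.** *Suppose that a presented graph $F$ has sets $Z,D,A$ as in (ii). Within $O(\log n)$ rounds, Player can ensure that the presented graph is disjoint from $A$ or contained in $D$.*

*Proof.* Neighborhoods and distances refer to $F$. A *link* is an induced path that starts in $N[Z]$, has no other vertex in $N[Z]$, and ends in $A$. It has at least $\ell+3$ vertices. Its signature is the set of its first $\ell+1$ vertices. We use a single index, whose family consists of the signatures of the links in the current graph.

We claim that the signatures $S$ and $S'$ of any two links $P$ and $P'$ touch. Let $W$ and $W'$ be these signatures without their first vertices. The window $W$ touches neither $Z$ nor $A$. The connected set $Z\cup P'\cup A$ touches both ends of $P$. By Lemma 5.3, some vertex $y$ of $P'$ therefore touches $W$.

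If $y\in S'$, the claim holds. Otherwise the connected set $Z\cup S$ touches $P'$ on both sides of $W'$, so it touches $W'$. As $Z$ does not touch $W'$, the set $S$ does. This proves the claim.

Consequently, every signature contains a $1/(\ell+1)$-heavy vertex. Player picks such vertices while a link exists, which by Lemma 5.2 takes $O(\log n)$ rounds. A connected subgraph of $F$ that meets both $A$ and the complement of $D$ contains a link. ∎

A *tripod* for vertices $a_1,a_2,a_3$ consists of three paths, its *legs*, starting at these vertices. We require that following any leg and then the reverse of any other traverses an induced path. Here the last vertices of the two legs are adjacent or equal, and are counted once if equal. The *core* of the tripod consists of the last $\ell$ vertices of each leg, where a shorter leg is included entirely.

**Lemma 5.7.** *Any three vertices $a_1,a_2,a_3$ of a connected graph $F$ have a tripod. If $Z$ is connected and no two of $a_1,a_2,a_3$ lie in a common component of $F-N[Z]$, then $Z$ touches the core of each of their tripods.*

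*Proof.* Let $T$ be a minimal connected set containing the three vertices, and let $P$ be an induced $a_1$–$a_2$ path in $T$. If $a_3\in P$, split $P$ at $a_3$ and use $a_3$ alone as the third leg. Otherwise let $Q$ be a shortest path in $T$ from $a_3$ to a vertex $x$ with a neighbor on $P$. By minimality, $T=P\cup Q$, and $x$ has either one neighbor or two consecutive neighbors on $P$. Splitting $P$ there gives a tripod, where in the first case the neighbor is appended to $Q$.

For the second statement, $Z$ touches the union of any two legs, so it touches at least two legs. If it does not touch the core, then it touches both of these legs outside the core. The last $\ell$ vertices of one of them then form a window that contradicts Lemma 5.3. ∎

**Lemma 5.8.** *Let $\nu$ be a probability measure on the vertices of an $n$-vertex graph with no hole on $\ell$ or more vertices. Within $O(\log n)$ rounds, Player can ensure that the presented graph has measure at most $1/2$.*

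*Proof.* Define a signature system whose index is a triple of vertices drawn independently from $\nu$. Its family consists of the cores of the tripods for that triple in the current graph.

Let $F$ be a presented graph with $\nu(F)>1/2$. Apply Lemma 5.5 to $F$, with $\nu$ normalized on $F$.

In case (i), the random triple lies in $F$ with probability at least $1/8$. Given this, with probability at least $1-3/6$ no two of its vertices share a component of $F-N[Z]$. By Lemma 5.7, some vertex of $Z$ is $1/(640\ell)$-heavy, and Player picks it. By Lemma 5.2, this case occurs $O(\log n)$ times.

In case (ii), Player follows Lemma 5.6. This lowers the measure of the presented graph by at least $1/24$, so it happens at most twelve times. ∎

### 5.3 Dangling parts

*Proof of Lemma 5.1.* It suffices to show that, once a graph $G$ is presented, Player needs $O(\log n)$ rounds to ensure that the presented graph has at most $|V(G)|/2$ vertices. The class $\mathcal G$ is hereditary, so this can be repeated.

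Take $B$ from Lemma 4.1. Consider a hole of $\widehat G$. At least half of its vertices lie in $B$, as the dangling parts are pairwise nonadjacent. Replacing each dangling part on it by a shortest path through that part gives a hole of $G$. Hence $\widehat G$ has no hole on $2q$ or more vertices.

Player runs an auxiliary game on $\widehat G$, following Lemma 5.8. Every vertex starts with $\max(d,k)$ lives, and has measure proportional to the number of vertices it represents. She maintains two invariants.

1. A vertex of $B$ that remains in the real game remains in the auxiliary game, with at least as many lives.
2. If a dangling part meets the real graph and has $j\ge1$ neighbors in it, then it remains in the auxiliary game with at least $j$ lives.

Suppose that Opponent presents $G'$ with more than $|V(G)|/2$ vertices. Then $G'$ does not lie inside a dangling part, so every dangling part that meets $G'$ has a neighbor in $G'$. By the invariants, the image of $G'$ in $\widehat G$ is a connected induced subgraph of the current auxiliary graph. Its measure exceeds $1/2$. Player presents it in the auxiliary game and reads off the reply.

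- If the reply is a vertex $v\in B$, she picks $v$. Its neighbors in $B$ lose a life in both games. A dangling part that loses a life also loses the real neighbor $v$.
- If the reply is a dangling part $E$, she picks neighbors of $E$ for as long as the presented graph contains one. This takes at most $k$ rounds. The auxiliary move affects only $E$ and its neighbors, and none of these neighbors remains in the real game.

In both cases the invariants are preserved. By Lemma 5.8, there are only $O(\log n)$ auxiliary rounds. ∎

## 6 Dynamic programming

We now turn a bound on the depth into an algorithm. Put $d=w+1$.

**Lemma 6.1.** *Suppose that the position on an $n$-vertex graph $G$ in which every vertex has $d$ lives has depth $h\ge1$. Then Maximum-Weight Induced Subgraph of Bounded Treewidth can be solved on $G$ in time $n^{O(h)}$.*

### 6.1 Computing the strategy

We use the following test from [2].

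**Lemma 6.2.** *Whether a position has depth at most $h\ge1$ can be decided in time $n^{O(h)}$.*

*Proof.* Repeatedly search for a vertex $v$, in a component $C$ of the remaining graph, such that $(C,c)*v$ has depth at most $h-1$. Test this recursively, where depth $0$ means that the graph is empty. Delete $v$ without changing any lives. Accept if the graph becomes empty.

If the depth is at most $h$, the search never fails. Conversely, suppose that the procedure accepts, and let $G'$ be a nonempty connected induced subgraph. Let $v$ be its first deleted vertex. At that moment $G'$ lies in the component $C$ of $v$, so $(G',c)*v$ has depth at most $h-1$. Each call makes at most $n^2$ recursive calls. ∎

### 6.2 Inner tree decompositions

Let $S$ be an ordered vertex set. A *context* for a graph $F$ containing $S$ is a graph $K$ that shares exactly the vertices $S$ with $F$. The next lemma is a form of protrusion replacement [4]; see also [19].

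**Lemma 6.3.** *Given a graph $F$ of treewidth at most $w$ and an ordered set $S\subseteq V(F)$ of size $b$, one can compute in polynomial time a key of $O((b+1)\log(b+2))$ bits with the following property. If $(F,S)$ and $(F',S)$ have the same key, then for every common context $K$, the graph $F\cup K$ satisfies $\Phi$ if and only if $F'\cup K$ does.*

*Proof.* Compute a rooted binary tree decomposition of $F$ of width at most $w$. Mark the root and, for each vertex of $S$, one node whose bag contains it. Close the marked set under lowest common ancestors. Let $S^+$ be the union of the $O(b+1)$ marked bags.

Deleting the marked nodes leaves $O(b+1)$ subtrees, each adjacent to at most two marked nodes. They split $F-S^+$ into $O(b+1)$ pairwise nonadjacent parts, each with at most $2w+2$ neighbors.

Number the vertices of $S^+$, starting with $S$. The key lists $|S^+|$ and the at most $w|S^+|$ edges of $F[S^+]$. For each part, it also lists the neighbors of the part and the type of the graph formed by the part, its neighbors, and the edges incident to the part. The neighbors serve as the boundary. If two keys agree, we apply Lemma 3.1 to replace the parts one at a time. ∎

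### 6.3 Proof of Lemma 6.1

We find $h$ using Lemma 6.2. A recursive call receives an induced subgraph $G'$ of $G$, lives $c$, a set $S\subseteq V(G)\setminus V(G')$, and an integer $j$ such that $(G',c)$ has depth at most $j$. The set $S$ contains the vertices already committed to the solution.

Call $X\subseteq V(G')$ *admissible* if $G[X]$ has an orientation in which every vertex $u$ has out-degree less than $c(u)$. The call returns a family $\mathcal R$ of subsets of $V(G')$ with the following property.

> $(\ast)$ Let $X$ be admissible, and let $K$ be a context for $G[S\cup V(G')]$ such that $G[S\cup X]\cup K$ satisfies $\Phi$. Then some $X'\in\mathcal R$ has weight at least that of $X$, and $G[S\cup X']\cup K$ satisfies $\Phi$.

Before returning, each call discards the sets $X'$ for which $G[S\cup X']$ has treewidth greater than $w$. It then keeps one heaviest set for each key of $(G[S\cup X'],S)$. Both steps preserve $(\ast)$. The family is formed as follows.

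**Empty graph.** Use $\{\emptyset\}$.

**Disconnected graph.** Split $G'$ into two nonempty, nonadjacent parts. Recurse on both, and form all unions of one returned set from each. To verify $(\ast)$, replace the two parts of $X$ in turn, each time including the other part in the context.

**Connected graph.** Use Lemma 6.2 to find $v$ such that $(G',c)*v$ has depth at most $j-1$. Take the union of the following families.

- The family returned for $G'-v$, with the same $c$, $S$, and $j$.
- For each set $A\subseteq N_{G'}(v)$ with $|A|\le w$, the family returned for the position $((G',c)*v)-A$, with the set $S\cup A\cup\{v\}$ and the integer $j-1$. We add $A\cup\{v\}$ to each of its members.

The first family handles admissible sets that avoid $v$. Suppose that $X$ is admissible and contains $v$, and let $A$ be the set of out-neighbors of $v$ in a witnessing orientation. Every neighbor $u$ of $v$ in $X\setminus A$ has an edge directed to $v$. So $u$ has at least two lives, and it loses an out-edge when it loses a life. Hence $X\setminus(A\cup\{v\})$ is admissible in the corresponding call. Adding $A\cup\{v\}$ to $K$ as isolated vertices gives $(\ast)$.

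The initial call has $G'=G$, $S=\emptyset$, $j=h$, and $d$ lives at every vertex. Graphs of treewidth at most $w$ are $w$-degenerate, so every feasible solution is admissible. By $(\ast)$ with the empty context, the returned family contains an optimal solution if one exists. We find it by testing $\Phi$ on each member.

For the running time, a call has $O(n)$ descendants with the same value of $j$. Each of these makes $n^{O(1)}$ calls with $j-1$. So there are $n^{O(h)}$ calls in total. We always have $|S|\le\min(n,(w+1)h)$, so each returned family has $n^{O(h)}$ members by Lemma 6.3. Each call therefore takes time $n^{O(h)}$. ∎

## 7 Proof of Theorem 1.1

*Proof of Theorem 1.1.* By Lemma 5.1 with $d=w+1$, the initial position has depth $O(\log^2n)$. Lemma 6.1 gives the running time. ∎

The algorithm never computes the set $B$, and does not need to know the class $\mathcal G$. It is correct on every graph, and membership in $\mathcal G$ is used only to bound its running time.

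*Proof of Corollary 1.2.* Let $H$ be planar with two universal vertices. Deleting them leaves a graph with no cycle and no vertex of degree three or more, since otherwise $H$ has a $K_5$ or $K_{3,3}$ minor. So $H$ is an induced subgraph of $K_2\vee P_t$ for some $t\ge4$. Every $H$-induced-minor-free graph thus belongs to class (b).

If $\mathcal C$ misses a planar graph and some $K_r\vee P_t$, then it is contained in a class of type (b). If it misses no planar graph, MWIS is NP-hard on it, because MWIS is NP-hard on planar graphs. ∎

## 8 Conclusions

We showed that the quasi-polynomial version of the Gartland–Lokshtanov conjecture for sparse induced subgraphs holds for all wheels and for all planar graphs with two universal vertices. In both cases the reason is Lemma 4.1: after the parts dangling from a central bag are contracted, no long hole remains.

The most immediate question is whether polynomial time is possible. A second question concerns the *bipyramids*, which consist of a cycle and two nonadjacent vertices complete to it. These planar graphs contain wheels, and Lemma 4.1 fails when one of them is excluded: a long cycle complete to a large clique is a counterexample. Is MWIS solvable in quasi-polynomial time when a bipyramid is excluded as an induced minor?

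## References

1. P. Bellenbaum, R. Diestel. Two short proofs concerning tree-decompositions. *Combin. Probab. Comput.*, 2002.
2. B. Bergougnoux, T. Korhonen, I. Razgon. New width parameters for Independent Set: one-sided-mim-width and neighbor-depth. arXiv:2302.10643.
3. H. L. Bodlaender, F. V. Fomin, T. Korhonen. Finding sparse induced subgraphs on graphs of bounded induced matching treewidth. SODA 2026; arXiv:2507.07975.
4. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) kernelization. *J. ACM*, 2016.
5. É. Bonnet, Y. Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285.
6. É. Bonnet, Y. Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025.
7. É. Bonnet, J. Duron, C. Geniet, S. Thomassé, A. Wesolek. Maximum Independent Set when excluding an induced minor: $K_1+tK_2$ and $tC_3\uplus C_4$. ESA 2023.
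8. M. Chudnovsky, J. P. Gollin, M. Krnc, M. Milanič. Dominated balanced separators in wheel-induced-minor-free graphs. arXiv:2512.12329.
9. B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. *Inform. and Comput.*, 1990.
10. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
11. M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh. Minimum Bisection is fixed-parameter tractable. *SIAM J. Comput.*, 2019.
12. J. Czyżewska, T. Masařík, M. Pilipczuk, P. Rzążewski. What remains of the planar induced minor conjectures? arXiv:2611.09627.
13. C. Dallard, M. Milanič, K. Štorgel. Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure. *J. Combin. Theory Ser. B*, 2024.
14. F. V. Fomin, P. A. Golovach, D. M. Thilikos. Contraction obstructions for treewidth. *J. Combin. Theory Ser. B*, 2011.
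15. P. Gartland. *Quasi-Polynomial Time Techniques for Independent Set and Beyond in Hereditary Graph Classes.* PhD thesis, UC Santa Barbara, 2023.
16. P. Gartland, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time. STOC 2021.
17. P. Gartland, D. Lokshtanov, T. Masařík, M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Maximum Weight Independent Set in graphs with no long claws in quasi-polynomial time. STOC 2024.
18. J. Lagergren, S. Arnborg. Finding minimal forbidden minors using a finite congruence. ICALP 1991.
19. D. Lokshtanov, M. Pilipczuk, P. Rzążewski. Finding large sparse induced subgraphs in graphs of small (but not very small) tree-independence number. arXiv:2601.15861.
20. M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. SOSA 2021.
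21. N. Robertson, P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.
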